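# Exact and Complete Geometry of Interaction for MALL via Feedback on Eigenweights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamano's Geometry of Interaction for multiplicative additive linear logic (MALL) is invariant under cut-elimination modulo a ring homomorphism which is shown to exist but is not determined. Its termination theorem is a consequence of correctness and comes without a converse. We close both gaps by letting feedback act on the eigenweights as well as on the operator. For a proof with $n$ eigenweights in its cuts, the homomorphism is the $n$-th power of an explicit endomorphism. It is the unique solution of its feedback equation, the execution it yields is exactly invariant, and $n$ is optimal. We then give one generic test for each sequent, in which jumps are partial derivatives of weights. A proof-structure terminates against this test if and only if it comes from a proof with mix. Together with a count of links, termination is therefore equivalent to the Hughes–Van Glabbeek criterion. Finally, proofs alone cannot serve as the tests: there is an incorrect structure all of whose substitution instances terminate when cut against any proof.

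## Introduction

Geometry of Interaction (GoI) [5] interprets a proof by an operator and cut-elimination by a feedback, which the execution formula computes. For the multiplicatives the account is exact in two respects. Execution returns the operator of the normal form, and termination against suitable tests characterises the acyclic proof-structures.

The additives disturb both properties. In the models of Girard [6] and Seiller [16], execution is invariant only up to an equivalence. Laurent [12] treats the additives by a token machine with weights, and the indexed model of [9] executes at each index and discards the mismatched ones.

The closest work is Hamano's GoI [8] for the proof-nets of Hughes and Van Glabbeek (HvG) [10]. Its scalars are polynomials in eigenweights, and it has two main results.

- *Invariance* [8, Theorems 3.17 and 5.12]. An associated system of equations has some solution which, applied to the quasi-execution formula, gives the interpretation of the normal form. The solution is not unique, and the right one is found by following the cut-elimination.
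- *Nilpotency* [8, Theorem 4.13]. Every proof is nilpotent in a refined sense that reflects the HvG toggling condition. Completeness and the interpretation of jumps are explicitly left open.

We use a single notion for both questions. A *feedback system* consists of an endomorphism of a polynomial ring and a matrix. It *terminates* if the iterates of the endomorphism eliminate the indeterminates and leave a nilpotent matrix. We prove three results.

**Exactness (Theorem 3.2).** The cuts of a proof determine a feedback system, with no reference to any reduction. It terminates, with an optimal bound on the number of rounds, and returns the interpretation of the normal form.

**Completeness (Theorem 4.3).** A structure and the generic test of its sequent determine a feedback system. It terminates if and only if the structure comes from a proof of MALL+mix.

**Insufficiency of proofs as tests (Theorem 5.1).** The converse of the first result is false, even when atoms may be instantiated. So the analogue of Béchet's theorem for the multiplicatives [3] fails.

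Several ingredients are known.

- That the normal form is given by the matching linkings is due to HvG [10], and ready cuts come from Girard's lazy cut-elimination [7]. What we add is the iteration that finds the matching linking.
- The passage from switching cycles to alternating cycles, and the use of Kotzig's theorem, follow Retoré [15] and Nguyễn [13]. The Pfaffian calculation is that of Tutte [18] and Rabin–Vazirani [14].
- Our condition (T) is modelled on toggling. We derive sequentialisation from it by a short rerouting argument, independent of [10] and of the recent proof through Yeo's theorem [4].
- Full completeness for MALL is known for concurrent games [1], and non-sequentialisable but semantically correct structures occur in [17]. Neither result concerns termination of an execution formula.

Section 1 recalls proof-structures and illustrates the two gaps. Section 2 introduces feedback systems. Sections 3, 4 and 5 prove the three results in turn.

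(Scope:) As in [8], there are no units and no exponentials. We keep the matrices of [8], but replace its equational system and its language-valued measure. Thus we do not claim a converse for that particular measure.

## 1 Motivation: What Slices Do Not Determine

### 1.1 Proof-structures on a cut sequent

We use sequents $\vdash[\Delta],\Gamma$, where $\Delta$ lists the cuts $A*A^\perp$, and the rules of [8, §1.1]. In particular, the $\&$-rule may superpose any common sublist of the cuts of its premises. The system MALL+mix adds the rule that juxtaposes two sequents. Negation preserves the order of premises.

A nonempty cut sequent $\Xi=[\Delta],\Gamma$ is a forest, with leaves at the top and each cut a binary root. Its $\&$-vertices are identified with *eigenweights* $a,b,\dots$, which form a set $W(\Xi)$. A *valuation* $v$ assigns $0$ or $1$ to each of them, with $1$ selecting the left premise.

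**Definition 1.1 (structure [10]).** A *resolution* of $\Xi$ is obtained by deleting some cuts and one premise subtree of each $\&$ and $\oplus$. A *link* is a pair of complementary leaves. A *linking* is a partition of the leaves of a resolution into links, and the vertices of that resolution are *present* in it. A linking *lies on* $v$ if each present $\&$ keeps the premise selected by $v$.

A *structure* is a set $\theta$ of linkings such that:

- **(P0)** every cut is present in some linking of $\theta$;
- **(P1)** exactly one linking $\lambda(v)\in\theta$ lies on each valuation $v$.

It is *balanced* if in each linking the number of links exceeds the number of present $\otimes$- and cut-vertices by one.

Condition (P1) implies:

$$\text{if $a$ is absent from $\lambda(v)$, then flipping $v(a)$ does not change $\lambda(v)$.}\tag{1}$$

A valuation selects a *slice* of a proof $\pi$, by keeping one premise of each $\&$-rule. After $\eta$-expanding the axioms, each slice gives a linking, and these linkings form a structure $\theta(\pi)$. Inductively, $\otimes$, cut and mix take all unions of one linking from each premise, while $\&$ takes the union of the two sets.

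In a slice, the number of links is one more than the number of $\otimes$-, cut- and mix-rules. Hence $\theta(\pi)$ is balanced exactly when $\pi$ uses no mix.

**Theorem 1.2 (Hughes–Van Glabbeek [10]; see [8, Theorem 1.3]).** *A structure is $\theta(\pi)$ for a MALL proof $\pi$ if and only if it satisfies:*

- **(P2)** *every switching of every linking is a tree;*
- **(P3)** *every set of at least two linkings toggles a $\&$ that lies on no switching cycle of its graph with jumps.*

We use this theorem only to restate our results in terms of (P2) and (P3).

### 1.2 Motivation

The system of [8, Definition 5.4] consists of equations between monomials in the literals $a,\bar a$. Sending every literal to $1$ therefore solves it, whatever the proof. It cannot single out the homomorphism that computes the normal form. The missing information is that an eigenweight in a cut must copy the choice made at the $\oplus$ facing it. That choice depends on eigenweights in its turn, so this is a feedback problem.

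For correctness, consider

$$\vdash (Z\,\&_a\,Z)\otimes(X\oplus X),\ Z^\perp,\ X^\perp\tag{2}$$

with the two linkings in which the $\oplus$ copies $a$. Each slice is correct and there is no cut to execute. Yet this is not a proof, because the dependence on $a$ crosses the tensor. A complete test has to see how weights vary with $a$.

## 2 Feedback Systems over the Polynomial Ring of Eigenweights

**Definition 2.1 (scalars and faces).** Our scalars are $\mathbb Z_2[W]$, with $\bar a:=1+a$. This is the ring of [8, Definition 2.6], in which $a\bar a\ne0$. We write $\mathbb B(\Xi)$ for its quotient by all $a\bar a$ with $a\in W(\Xi)$. This is the ring of Boolean functions of valuations.

A *face* $\Phi$ fixes some eigenweights to $0$ or $1$ and leaves the others *free*. We write $f|_\Phi$ for the result of substituting the fixed values in $f$.

A multilinear polynomial is determined by its values at valuations. So for multilinear $f$ and free $a$, we have $\partial_af|_\Phi\neq0$ exactly when flipping $a$ changes the value of $f$ somewhere in $\Phi$.

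**Definition 2.2 (weights).** For a structure $\theta$, let $\mu_l$ be the multilinear polynomial whose value at $v$ is $1$ iff the link $l$ belongs to $\lambda(v)$. Likewise, $\nu_C$ records the presence of the vertex $C$.

Each $\nu_C$ is a sum of weights $\mu_l$. At a leaf, sum over its links. At an additive vertex, add the values of the premises. At any other vertex, take the value of either premise.

Let $\mathcal A$ be the $*$-ring generated by $p,q$ with $p^*p=q^*q=1$ and $p^*q=q^*p=0$. For a leaf $i$, let $u_i$ be the word in $p$ (left) and $q$ (right) spelling its address in its formula. The matrix $[\![\theta]\!]$ is indexed by the formulas of $\Delta,\Gamma$, and its $(A,B)$ entry is
$$\sum_{i\in A,\ j\in B}\mu_{\{i,j\}}\otimes u_iu_j^* .$$
The interpretation $[\![\pi]\!]$ of [8, Definition 3.2] equals $[\![\theta(\pi)]\!]$ when the axioms are atomic. A compound axiom is interpreted there by the antidiagonal identity matrix, and we keep that convention. In both cases $[\![\pi]\!](v)$ is the matrix of the slice selected by $v$.

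Let $\sigma$ exchange the two formulas of each cut, and put
$$\mathsf{qEx}(\sigma,U)=U_\Gamma^\Gamma+\sum_{k\ge0}U^\Delta_\Gamma(\sigma U^\Delta_\Delta)^k\sigma U^\Gamma_\Delta .$$
We use two standard facts about a single slice of a MALL proof ([5]; [8, Propositions 3.11 and 3.15]).

- **(S1)** The matrix $\sigma[\![\pi]\!](v)_\Delta^\Delta$ is nilpotent.
- **(S2)** Executing the cuts one after another gives the same result as executing them together.

**Definition 2.3 (feedback system).** Let $R_0$ be a commutative $\mathbb Z_2$-algebra and $R=R_0[x_1,\dots,x_n]$. A *feedback system* $(d,M)$ consists of an $R_0$-algebra endomorphism $d$ of $R$ and a square matrix $M$ over $R$ or $R\otimes\mathcal A$. It *terminates* if, for some $k$, we have $d^k(R)\subseteq R_0$ and $d^k(M)$ is nilpotent.

In that case $d^{k+1}=d^k$, and we denote this map by $d^\infty$. It is the only $R_0$-algebra homomorphism $h:R\to R_0$ solving the *feedback equation* $h\circ d=h$, since that equation gives $h=h\circ d^k=d^k$.

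We identify $d$ with the polynomial map $F=(d(x_1),\dots,d(x_n))$, so that $d^k(x_i)=(F^k)_i$. Call $F$ *triangular* if, after reordering the variables, there are $\varepsilon_1,\dots,\varepsilon_n\in\{0,1\}$ such that each $F_k$ is the constant $\varepsilon_k$ on the face $x_1=\varepsilon_1,\dots,x_{k-1}=\varepsilon_{k-1}$. Call a face $\Phi$ *invariant* if $F_u|_\Phi$ is the fixed value of $u$ for every $u$ fixed by $\Phi$.

**Lemma 2.4 (triangular maps).**

1. *If $F$ is triangular, then $F^n$ is the constant $\varepsilon$.*
2. *A polynomial map $F$ over $\mathbb Z_2$ is triangular iff every invariant face $\Phi$ with a free coordinate has a free coordinate $u$ with $F_u|_\Phi$ constant.*

*Proof.* For (1), induction on $k$ shows that the first $k$ coordinates of $F^k$ are $\varepsilon_1,\dots,\varepsilon_k$.

For (2), suppose $F$ is triangular. An invariant face $\Phi$ contains $\varepsilon$, by (1). Its first free coordinate in the triangular order is as required. Conversely, start from the whole cube and repeatedly fix such a coordinate $u$ at the constant value of $F_u$. Each face so obtained is invariant, and the process lists the variables in triangular order. □

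## 3 Exact Invariance of Execution under a Canonical Ring Homomorphism

### 3.1 The feedback system of the cuts

**Definition 3.1 (cut system and execution).** Let $\theta$ be a structure on $[\Delta],\Gamma$. For $a\in W(\Delta)$, let $a^\perp$ be the $\oplus$ at the same address in the dual cut formula. Over $R_0=\mathbb B(\Gamma)$, define an endomorphism of $R_0[W(\Delta)]$ by
$$d(a):=\nu_{\text{left premise of }a^\perp}.$$
The *cut system* of $\theta$ is $(d,\sigma[\![\theta]\!]^\Delta_\Delta)$. For a proof $\pi$, take $d$ from $\theta(\pi)$ and use the matrix $[\![\pi]\!]$. When the system terminates, put
$$\mathsf{Ex}(\pi):=\mathsf{qEx}\big(\sigma,d^\infty[\![\pi]\!]\big).$$

For atomic axioms, $d(a)$ is a sum of coefficients of $[\![\pi]\!]$. The equation $a\bar a=0$ is not imposed on the eigenweights of cuts.

**Theorem 3.2 (exact autonomous invariance).** *Let $\pi$ be a MALL proof of $\vdash[\Delta],\Gamma$, and let $n=|W(\Delta)|$.*

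1. *The cut system of $\pi$ terminates, and $d^\infty=d^n$. In particular, its feedback equation has exactly one solution.*
2. *If $\pi$ reduces to $\pi'$ by cut-elimination, then $\mathsf{Ex}(\pi)=\mathsf{Ex}(\pi')$. If $\pi'$ is cut-free, then $\mathsf{Ex}(\pi)=[\![\pi']\!]$ over $\mathbb B(\Gamma)$.*
3. *For every $n\geq 1$ there is a proof for which $n-1$ rounds do not suffice.*

### 3.2 Termination

The *trunk* of a proof consists of the rules having no $\&$-rule strictly below them. A cut-rule in the trunk is *ready* if both its cut formulas are introduced in the trunk, by a logical rule or an axiom.

**Lemma 3.3 (cf. [7]).** *Let $\pi$ prove $\vdash[\Delta],\Gamma$ with atomic axioms. Suppose it contains a cut-rule or an $\&$-rule, but no ready cut. Then some $\&$-rule in its trunk introduces a subformula of $\Gamma$.*

*Proof.* We use induction on $\pi$. If the last rule is $\&$, it is the required rule. If it is ⅋, $\oplus$ or $\otimes$, apply the hypothesis to a premise containing a cut-rule or an $\&$-rule.

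If the last rule is a cut, it is not ready. So one of its formulas, say $A$ in the premise $\pi_1$, is not introduced in the trunk. Then $\pi_1$ contains an $\&$-rule, and the hypothesis gives a trunk $\&$-rule introducing a subformula of a conclusion of $\pi_1$. That conclusion is not $A$: otherwise the rule introducing $A$ would lie at or below this one, hence in the trunk. □

For a valuation $y$ of $\Gamma$, let $F^y$ be the polynomial map over $\mathbb Z_2$ obtained by evaluating $d$ at $y$.

**Proposition 3.4.** *For every MALL proof, each $F^y$ is triangular.*

*Proof.* We may assume that the axioms are atomic. Write $F=F^y$.

We first note how erasure is handled. Suppose that neither $u$ nor $u^\perp$ is present anywhere on some face. On that face $F_u=0$, and by (1) no coordinate of $F$ depends on $u$. Such an *erased* eigenweight can be appended to a triangular list with value $0$.

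Replace each $\&$ of $\Gamma$ by $\oplus$, and each rule introducing it by the $\oplus$-rule on the premise selected by $y$. The eigenweights of cuts that disappear are erased, and $F$ is otherwise unchanged. So we may assume that $\Gamma$ has no $\&$.

We now use induction on the size of $\Delta$. If $\Delta$ is nonempty, Lemma 3.3 gives a ready cut. No $\&$-rule lies strictly between it and the two rules introducing its formulas. Permute the cut upward until it meets these rules; this does not change the structure. Then perform the key reduction.

(Case 1) The cut is atomic. Two links merge into one. The presence of all remaining vertices is unchanged, and so is $F$.

(Case 2) The cut is multiplicative. It is replaced by two cuts. The linkings and the correspondence $a\mapsto a^\perp$ are unchanged, and so is $F$.

(Case 3) The cut is additive, with principal eigenweight $a$. The rule introducing $a^\perp$ lies in the trunk, hence in every slice. So $F_a$ is a constant $\varepsilon$. The linkings on the face $a=\varepsilon$ are those of the reduct.

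On this face, the eigenweights in the two discarded subformulas are erased. So are those of cuts occurring only in the discarded premise. The other coordinates of $F$ form the map of the reduct. List $a$ first, then use the induction hypothesis, then append the erased eigenweights. □

### 3.3 Invariance

Following [10], call $v$ *matching* if the two formulas of every cut present in $\lambda(v)$ are resolved dually. Let $Z(\pi)$ be the set of pairs
$$\big(\text{the resolution of }\Gamma\text{ in }\lambda(v),\ \ \mathsf{qEx}(\sigma,[\![\pi]\!](v))\big),\qquad v\text{ matching}.$$

**Lemma 3.5.** *$Z(\pi)$ is invariant under cut-elimination.*

*Proof.* By (S1) and (S2), $Z(\pi)$ has the following inductive description.

- An axiom gives the antidiagonal identity, paired with each choice of mutually dual resolutions of $A$ and $A^\perp$.
- The rules ⅋, $\oplus$ and $\otimes$ act on one pair from each premise.
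- The $\&$-rule takes the union of the sets of its premises, embedded by $p$ and by $q$ respectively.
- A cut takes one pair from each premise, with dual resolutions of the cut formulas, and executes that cut.

This description does not depend on how cuts are superposed, and each clause distributes over unions. Hence every commutative step, including the duplication of a cut over an $\&$-rule, reduces to the corresponding identity for single slices.

In the multiplicative key step, the resolutions are dual iff they are dual on both premises. The matrices agree by the relations of $\mathcal A$ and (S2). In the additive key step, only pairs from the premise chosen by the $\oplus$-rule can match, and their matrices agree by $p^*p=1$ or $q^*q=1$. In the axiom step, each pair matches exactly one pair of the axiom, whose matrix is neutral. □

*Proof of Theorem 3.2.* The ring $\mathbb B(\Gamma)$ is a product of copies of $\mathbb Z_2$, one for each valuation $y$. So we may argue at a fixed $y$.

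By Proposition 3.4 and Lemma 2.4, $(F^y)^n$ is a constant $\varepsilon$. Put $v=(\varepsilon,y)$. At $y$, the matrix $d^n[\![\pi]\!]$ is $[\![\pi]\!](v)$, so (S1) proves (1).

Since $F^y(\varepsilon)=\varepsilon$, whenever $a$ and $a^\perp$ are both present in $\lambda(v)$ they choose the same side. Induction upward from the root of each present cut shows that $v$ is matching.

Let $\pi''$ be any cut-free reduct of $\pi$. By Lemma 3.5, the pair defined by $v$ is also the pair of $\pi''$ at some valuation $y'$. Its resolution agrees with both $y$ and $y'$ at every present $\&$. Thus $y$ and $y'$ select the same slice of $\pi''$, and
$$\mathsf{Ex}(\pi)(y)=[\![\pi'']\!](y')=[\![\pi'']\!](y).$$
Choosing $\pi''$ to be a cut-free reduct of $\pi'$ proves (2).

For (3), start with the proof of $\vdash X^\perp,X\oplus X$ that chooses the left premise. Compose it by $n$ successive cuts with the $\eta$-expanded identity on $X\oplus X$. Then $d(a_1)=1$ and $d(a_k)=a_{k-1}$ for $k>1$. Hence $d^{n-1}(a_n)=a_1\notin\mathbb B(\Gamma)$. □

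**Example 3.6.** In [8, Example 3.19(ii)], Boolean negation is composed with itself. Let $a_1$ be the eigenweight in the cut and $a_2$ the one in the conclusion. The quasi-execution has entry $a_1\bar a_2\,qq^*+\bar a_1a_2\,pp^*$. Definition 3.1 gives $d(a_1)=\bar a_2$, and the entry becomes $a_2\,pp^*+\bar a_2\,qq^*$. This is the entry of the expanded identity.

## 4 Termination against the Generic Test is Equivalent to Correctness

### 4.1 Jumps as derivatives

Fix a structure $\theta$ on $\Xi$. Let $V$ be the vertex set of $\Xi$ and $W=W(\Xi)$. A *port* is a leaf or an $\&$-vertex. For a link $l$ and a port $r$, put
$$D_{l,r}:=\begin{cases}\mu_l&\text{if $r$ is a leaf of $l$},\\ a\bar a\,\partial_a\mu_l&\text{if $r$ is the eigenweight $a$},\\0&\text{otherwise.}\end{cases}$$
The second clause interprets jumps. It vanishes on every slice, which is why we do not impose $a\bar a=0$.

**Definition 4.1 (generic test).** Take two *nodes* $C^+,C^-$ for each $C\in V$, and let $\iota$ be the permutation matrix exchanging them. The *transitions* are the following undirected edges:

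- (a) $C^+A^-$, for each premise $A$ of $C$;
- (b) $A^-B^-$, for the premises $A,B$ of each $\otimes$, $\oplus$ or cut;
- (c) an edge $(l;r,s)$ between $r^+$ and $s^+$, for each link $l$ of $\Xi$ and each pair of distinct ports $r,s$.

Each transition $e$ carries its own indeterminate $t_e$. These data depend only on $\Xi$.

The structure $\theta$ gives $e$ the weight $t_e$ in cases (a) and (b), and the weight $t_eD_{l,r}D_{l,s}$ in case (c). Let $N$ be the resulting symmetric adjacency matrix, and put $M:=\iota N$.

Thus $M$ moves a token along a transition and then along a wire. The token may turn at a $\otimes$, a $\oplus$ or a cut, but not at a ⅋ or an $\&$.

**Definition 4.2 (test system).** The *echo* of an eigenweight $a$ is
$$E_a:=\sum_{k=1}^{|V|}(M^k)_{a^+,a^+}.$$
Take further indeterminates $c_a,g_a$, and let $R_0=\mathbb Z_2[c,g,t]/\langle c_a^2-c_a:a\in W\rangle$. The *test system* of $\theta$ is $(\delta,M)$ on $R_0[W]$, where
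$$\delta(a):=c_a+g_a\,a\bar a\,E_a .$$

So the test proposes a Boolean value $c_a$, which is perturbed by whatever returns to $a$.

For a face $\Phi$, let $H(\Phi)$ be the multigraph on the nodes whose edges are:

- the *matching edges* $C^+C^-$;
- the transitions (a) and (b);
- the transitions (c) whose weight is nonzero on $\Phi$, which we call *port edges*.

An *alternating cycle* is a simple cycle alternating between matching edges and transitions. We say that $a$ lies on it if $a^+$ does.

**Theorem 4.3 (soundness and completeness).** *For a structure $\theta$, the following are equivalent.*

1. *The test system of $\theta$ terminates.*
2. **(T)** *For every face $\Phi$, if $H(\Phi)$ has an alternating cycle, then some free eigenweight lies on no alternating cycle of $H(\Phi)$.*
3. *$\theta=\theta(\pi)$ for a proof $\pi$ of MALL+mix.*

*When these hold, $\delta^{|W|}(a)=c_a$ for every $a$.*

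With Theorem 1.2 and the count of links in Section 1.1, this gives:

**Corollary 4.4.** *A structure satisfies (P2) and (P3) if and only if it is balanced and its test system terminates.*

The theorem follows from Propositions 4.6, 4.7 and 4.9.

### 4.2 Termination and alternating cycles

**Lemma 4.5.** *For every face $\Phi$:*

1. *$M|_\Phi$ is nilpotent iff $H(\Phi)$ has no alternating cycle;*
2. *$E_a|_\Phi\ne0$ iff $a$ lies on an alternating cycle of $H(\Phi)$.*

*Proof.* Restrict everything to $\Phi$. The matrix $Q=\iota+N$ is symmetric with zero diagonal, hence alternating in characteristic $2$. Its Pfaffian is the sum of the weights of the perfect matchings of $H(\Phi)$.

Distinct matchings have distinct monomials in $t$, so nothing cancels. The given matching contributes $1$. The others correspond to nonempty disjoint unions of alternating cycles. Since
$$\det(1+zM)=\operatorname{Pf}(\iota+zN)^2$$
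and the coefficient ring is a domain, (1) follows.

In formal power series in $t$, we have $Q^{-1}=\sum_{k\ge0}M^k\iota$. By the Pfaffian cofactor formula, $(Q^{-1})_{a^+,a^-}\operatorname{Pf}Q$ is the sum over the perfect matchings containing the edge $a^+a^-$. Therefore
$$\sum_{k\ge1}(M^k)_{a^+,a^+}=\frac{P_a}{\operatorname{Pf}Q},$$
where $P_a$ is the sum over the perfect matchings avoiding that edge. Now $P_a\neq0$ exactly when $a$ lies on an alternating cycle.

The $k$-th term on the left is homogeneous of degree $k$ in $t$. Also, $P_a$ has degree at most $|V|$, and $\operatorname{Pf}Q$ has constant term $1$. So a nonzero left side has a nonzero term with $k\le|V|$, which proves (2). □

**Proposition 4.6.** *The test system terminates iff (T) holds, and then $\delta^{|W|}(a)=c_a$.*

*Proof.* The ring $R_0$ is a product of copies of $\mathbb Z_2[g,t]$, one for each Boolean value of $c$.

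Assume (T) and fix $c$. Start from the whole cube. Repeatedly choose a free $a$ lying on no alternating cycle of the current face, and fix it to $c_a$. By Lemma 4.5(2), $\delta(a)$ is the constant $c_a$ on the face where $a$ is chosen. So $\delta$ is triangular with limit $c$. The face $\{c\}$ has no free eigenweight, so by (T) it has no alternating cycle. Hence $M(c)$ is nilpotent.

Conversely, suppose that the system terminates and that (T) fails at $\Phi$. Fix a valuation $c$ in $\Phi$. Since $a\bar a$ vanishes at $c$, this is a fixed point of $\delta$. It must therefore be the limit, and $M(c)$ is nilpotent. By Lemma 4.5(1), $\Phi\neq\{c\}$.

Thus $\Phi$ has free eigenweights, and each has $E_a|_\Phi\ne0$. Let $x$ be the generic point of $\Phi$, whose free coordinates $x_a$ are new indeterminates. In the field $\mathbb Z_2(t,x)$, specialise
$$g_a:=\frac{x_a+c_a}{x_a(1+x_a)E_a(x)}\quad\text{for free }a,$$
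and put $g_a:=0$ otherwise. Then $x$ and $c$ are distinct fixed points of $\delta$. So no iterate of $\delta$ is constant, a contradiction. □

### 4.3 Soundness

**Proposition 4.7.** *For every proof $\pi$ of MALL+mix, $\theta(\pi)$ satisfies (T).*

*Proof.* We use two observations about an alternating cycle of $H(\Phi)$.

First, it avoids the nodes of a root $C$, since $C^-$ has degree one.

Second, it avoids every subtree that is absent throughout $\Phi$. Indeed, after passing from $C^-$ to $C^+$, the cycle climbs the tree until it leaves by a port edge. But a port absent throughout $\Phi$ has no port edge. For a leaf this is immediate, and for an eigenweight it follows from (1).

Now use induction on the $\eta$-expanded proof. An axiom has no alternating cycle. If the last rule introduces an eigenweight free in $\Phi$, that eigenweight is a root and lies on no alternating cycle.

In all other cases, delete the nodes of the new root, if there is one, and of the subtrees that the last rule makes absent.

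- For ⅋, $\oplus$, or an $\&$ fixed by $\Phi$, what remains is the graph of one premise.
- For mix, it is the disjoint union of the graphs of the two premises.
- For $\otimes$ or cut, it is that disjoint union together with one edge $A^-B^-$, which is a bridge.

So every alternating cycle lies in the graph of a premise. Apply the induction hypothesis to a premise containing one. □

### 4.4 Completeness

Write $H$ for the graph of the whole cube. The next lemma removes all its alternating cycles while keeping its ports connected as before.

**Lemma 4.8 (rerouting).** *Assume (T). By deleting port edges from $H$, one obtains a graph $H^*$ such that:*

1. *$H^*$ has no alternating cycle;*
2. *the ends of every port edge of $H$ are joined in $H^*$ either by a port edge, or by two port edges meeting at $b^+$ for an eigenweight $b$.*

*Proof.* By (T), choose faces $\Phi_0\supset\dots\supset\Phi_n$ as follows. The face $\Phi_0$ is the whole cube, and $\Phi_n$ is a point. The face $\Phi_k$ fixes to $0$ a free eigenweight $a_k$ lying on no alternating cycle of $H(\Phi_{k-1})$. The graphs $H(\Phi_k)$ decrease with $k$, and $H(\Phi_n)$ has no alternating cycle.

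Let $H^*$ consist of $H(\Phi_n)$ together with, for each $k$, the port edges of $H(\Phi_{k-1})$ at $a_k^+$.

An alternating cycle of $H^*$ must meet some $a_k^+$, since otherwise it lies in $H(\Phi_n)$. Take the least such $k$. Then the cycle lies in $H(\Phi_{k-1})$, contrary to the choice of $a_k$. This proves (1).

For (2), let $(l;r,s)$ belong to $H(\Phi_{k-1})$ but not to $H(\Phi_k)$. If $a_k\in\{r,s\}$, the edge is in $H^*$. Otherwise, one of $D_{l,r}$ and $D_{l,s}$, restricted to $\Phi_{k-1}$, involves $a_k$. Then so does $\mu_l|_{\Phi_{k-1}}$, and hence $D_{l,a_k}|_{\Phi_{k-1}}\ne0$. Thus both $(l;r,a_k)$ and $(l;s,a_k)$ belong to $H^*$. □

We use **Kotzig's theorem** [11]: *if a nonempty finite graph has a unique perfect matching, then some edge of that matching is a bridge.*

**Proposition 4.9.** *A structure satisfying (T) comes from a proof of MALL+mix.*

*Proof.* We use induction on $|V|$. Each smaller structure constructed below inherits (T). Indeed, its graph on any face is a subgraph of the graph of $\theta$ on a face with the same free eigenweights, obtained by fixing the remaining eigenweights suitably.

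(Case 1) Some root is a ⅋, an $\&$, or a $\oplus$ with a premise that is never present.

For ⅋, delete the root. For $\oplus$, delete the root and the unused premise. For $\&$, divide the linkings according to the premise they keep, and give each part the cuts it uses. The results are structures. Apply the induction hypothesis and then the corresponding rule. In the $\&$-rule, superpose the cuts used by both parts.

(Case 2) All roots are literals. Then $\theta$ is a single linking, obtained from axioms by mix.

(Case 3) Neither case applies. Call the premise trees of the non-literal roots *blocks*. Every eigenweight lies in a block.

*Finding a bridge.* Form a multigraph $G^*$ on the blocks. Join the two blocks of each root by a *root edge*. Add an edge for each port edge of $H^*$ between distinct blocks. Define $G$ in the same way from $H$.

The root edges form a perfect matching of $G^*$. Any alternating cycle of $G^*$, including one of length two, lifts to an alternating cycle of $H^*$. To lift it, descend from the entry port of a block $A$ to $A^-$, cross the transition (b) to $B^-$, and ascend to the exit port of $B$. Each block is visited at most once, so the lift is simple.

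By Lemma 4.8(1), the perfect matching of $G^*$ is therefore unique. By Kotzig's theorem, the edge of some root $C$, with premises $A$ and $B$, is a bridge of $G^*$. By Lemma 4.8(2), it is also a bridge of $G$. Divide the blocks into classes $\mathcal X\ni A$ and $\mathcal Y\ni B$, joined in $G$ only by this edge.

*Dividing the links.* The *support* of a link $l$ with $\mu_l\ne0$ consists of its two leaves and the eigenweights on which $\mu_l$ depends. Any two ports of a support are joined in $H$. So those lying in blocks belong to a single class, and we assign $l$ to it. If none lies in a block, then $l$ has constant weight and joins two literal roots; assign it to $\mathcal Y$.

Let $i$ be a literal root. Suppose flipping an eigenweight $b$ changes the link at $i$ from $l$ to $l'$. Then $b$ belongs to both supports, so $l$ and $l'$ have the same class. Since the cube is connected, all links at $i$ have the same class, and we assign $i$ to it.

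Now every link has both leaves in its own class, and its weight depends only on eigenweights of that class.

*Identifying the rule.* The set of present premises of $C$ is the same in all linkings. Otherwise it changes when some $b$ is flipped: between $\{A\}$ and $\{B\}$ if $C$ is a $\oplus$, or between $\{A,B\}$ and $\emptyset$ if $C$ is a cut. Either way, $b$ belongs to the support of a link meeting $A$ and to that of a link meeting $B$. This would put $b$ in both classes.

Since Case 1 does not apply, $C$ is not a $\oplus$. By (P0), it is therefore a $\otimes$ or a cut present in every linking.

We have obtained
$$\lambda(x,y)=\lambda_{\mathcal X}(x)\cup\lambda_{\mathcal Y}(y),$$
where $x$ and $y$ are valuations of the two classes. The linkings $\lambda_{\mathcal X}(x)$ form a structure on $A$ together with the other roots of class $\mathcal X$. Condition (P0) is inherited. For (P1), if $\lambda_{\mathcal X}(x')$ lies on $x$, then $\lambda(x',y)$ lies on $(x,y)$, so $\lambda_{\mathcal X}(x')=\lambda_{\mathcal X}(x)$. The same holds for $\mathcal Y$.

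Apply the induction hypothesis to both structures, and then the $\otimes$-rule or the cut-rule. □

**Example 4.10 (legal and illegal cycles).** In the proof-net of [8, Fig. 1], the two cuts lie on a cycle through links of weights $a$ and $\bar a$. So $M$ is not nilpotent over the polynomial ring. But $a$ is a root, hence $E_a=0$ and $\delta(a)=c_a$. One round of feedback kills the cycle.

In (2), the link at the left $X$ has weight $a$. There is an alternating cycle from $a^+$ to that leaf, down through the $\oplus$, across the $\otimes$, and back to $a^+$. Hence $E_a\neq0$, and the test system does not terminate.

## 5 Cuts against Proofs Do Not Detect Toggling

The test of Section 4 is not a proof of the dual sequent. We show that such proofs would not suffice.

An *instance* of a cut-free structure replaces atoms by formulas and links by $\eta$-expanded identities. Instances of proofs are proofs. Let $\theta$ be a cut-free structure, let $A$ be the ⅋ of its conclusions, and let $\rho$ prove $\vdash[\Delta],A^\perp,\Sigma$. Write $\theta\cdot\rho$ for the structure on $[\Delta,A*A^\perp],\Sigma$ whose linkings are all unions of a linking of $\theta$ with a linking of $\theta(\rho)$.

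**Theorem 5.1.** *There is a balanced cut-free structure $\theta$ satisfying (P2) such that:*

1. *$\theta$ comes from no proof, even with mix;*
2. *for every instance $\theta^s$ and every MALL proof $\rho$ of the appropriate sequent, the cut system of $\theta^s\cdot\rho$ terminates.*

Take distinct atoms $Z_j,Y_j$, with indices $j=1,\dots,4$ read modulo $4$. Put $L=Z_1^\perp\otimes Z_2^\perp$ and $L'=Z_3^\perp\otimes Z_4^\perp$. Consider the sequent
$$\vdash (L\,\&_b\,L)\otimes(L'\,\&_{b'}\,L'),\quad\Big\{(Z_j\,\&_{a_j}\,Z_j)\otimes(Y_j\oplus Y_j),\ \ Y_j^\perp\Big\}_{j=1}^4 .$$

Let $f=(f_1,\dots,f_4)$ be Boolean functions of its six eigenweights. Define $\theta_f$ as follows. Its linking on $v$ keeps the left premise of $Y_j\oplus Y_j$ iff $f_j(v)=1$, and links the two present occurrences of each atom. This is a balanced structure, with eight links and seven tensors in each linking.

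From now on, take
$$f_j=h_j\,a_{j-1}\,\bar a_{j+1}\,\bar a_{j+2},\qquad(h_1,h_2,h_3,h_4)=(b,\bar b,b',\bar b').$$
The cyclic pattern is a variant of Berry's Gustave function and of the non-causal processes of [2].

**Lemma 5.2.** *The structure $\theta_{f'}$ comes from a MALL proof in each of the following cases:*

- *(α) $f'_1,f'_2$ depend at most on $b$, and $f'_3,f'_4$ depend at most on $b'$;*
- *(β) $f'$ is obtained from $f$ by substituting a constant for one of the six eigenweights.*

*Proof.* We build the proof from its conclusion upward. If $f'_j$ is constant on the current branch, we can *discharge* $j$. To do so, apply the $\otimes$-rule to split off $\vdash Y_j\oplus Y_j,Y_j^\perp$, and then apply the $\&$-rule to $a_j$. This leaves $Z_j$ in the sequent.

In case (α), apply the $\otimes$-rule to the first formula, sending the indices $1,2$ to the left premise and $3,4$ to the right. Apply the $\&$-rules to $b$ and $b'$, and discharge the indices. The remaining sequents $\vdash Z_1,Z_2,L$ and $\vdash Z_3,Z_4,L'$ are provable.

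In case (β), first discharge as long as possible. On a given branch, let $T$ be the set of indices left. For $j\in T$, the function $f'_j$ is nonconstant there. It is obtained from $f_j$ by substitutions, the same for all $j$, which include every $a_i$ with $i\notin T$.

Observe that $a_i=0$ annihilates $f_{i+1}$, while $a_i=1$ annihilates $f_{i+2}$ and $f_{i+3}$. We deduce $|T|\le1$.

- If $|T|=4$, the initial substitution already annihilates some $f_j$.
- If $|T|=3$, either value of the remaining $a_i$ annihilates some $f_j$ with $j\in T$.
- If $|T|=2$, write $T=\{j,j+1\}$ or $T=\{j,j+2\}$. Either value of $a_{j-1}$ annihilates one of the two functions.

The function left, if there is one, depends only on its factor $h_j$. Finish as in case (α). □

*Proof of Theorem 5.1.* Take $\theta=\theta_f$. Each of its linkings belongs to some $\theta_{f'}$ with $f'$ constant. By Lemma 5.2(α), it therefore satisfies (P2).

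For (1), the last rule of a proof would be $\otimes$ or mix. In such a rule, the weight of a link depends only on eigenweights in its own premise. The links at $Y_j$ depend on every $a_i$ with $i\ne j$, and on $b$ or $b'$ according to $j$. These dependencies force all six $\&$-formulas, all $Y_j\oplus Y_j$ and all $Y_j^\perp$ into one premise. This is impossible.

For (2), fix a valuation of $\Sigma$. Let $F$ be the feedback map of $\theta_f^s\cdot\rho$. For another tuple $f'$, let $F'$ be that of $\theta_{f'}^s\cdot\rho$.

We have $F_u=F'_u$ unless $u^\perp$ lies in the instance of some $Y_j\oplus Y_j$ or $Y_j^\perp$. In that case, as functions of valuations,
$$F_u=f_jP+(1+f_j)Q,\qquad F'_u=f'_jP+(1+f'_j)Q,$$
where $P$ and $Q$ depend only on eigenweights inside the substituted formulas.

Let $\Phi$ be an invariant face of $F$ with a free coordinate. We choose $f'$ according to $\Phi$.

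- If $\Phi$ fixes one of the six eigenweights, obtain $f'$ from $f$ by substituting its value. Then $F=F'$ on $\Phi$.
- Otherwise, take $f'=(b,b,b',b')$. Both $f_j$ and $f'_j$ are nonconstant on $\Phi$. So each of the displayed functions is constant on $\Phi$ exactly when $P$ and $Q$ are the same constant there.

In both cases, $F$ and $F'$ have the same constant coordinates on $\Phi$, with the same values. In particular, $\Phi$ is invariant for $F'$.

By Lemma 5.2, $\theta^s_{f'}\cdot\rho$ comes from a proof, so $F'$ is triangular by Proposition 3.4. By Lemma 2.4(2), some free coordinate of $F'$, and hence of $F$, is constant on $\Phi$. The same lemma now shows that $F$ is triangular.

Let $v$ be the limiting valuation. The linking at $v$ is also the linking at $v$ of $\theta^s_{f'}\cdot\rho$, where $f'$ is the constant tuple $f(v)$. This structure comes from a proof, so (S1) gives the required nilpotency. □

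## Conclusion

Feedback on eigenweights makes both main results of [8] exact.

(i) The homomorphism eliminating the eigenweights of cuts is the unique solution of an autonomous equation. It is reached in $n$ rounds, which is optimal, and the resulting execution is invariant without any further equivalence.

(ii) With jumps interpreted as derivatives, termination against one generic test characterises MALL+mix. For balanced structures it characterises the HvG criterion. Cuts against proofs cannot replace this test.

Two questions remain. The first is to extend the feedback on eigenweights to the exponentials, where one eigenweight may take different values in different copies of a box. The second is to characterise the structures whose instances terminate against all proofs. By Theorem 5.1, this class is strictly larger than the class of proof-nets, even among structures satisfying (P2).
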